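\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hK}{\widehat{K}^0}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
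\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[$\lambda$-ring structures in equivariant differential K-theory]
{Existence and non-existence of $\lambda$-ring structures in equivariant differential K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $S$ of a Lie group $G$ determines a differential $K^0$-ring for $G$-manifolds, whose differential forms live on the fixed point sets of the elements of $S$. If $S$ is stable under positive powers, we prove that exterior powers make this ring a $\lambda$-ring. No compactness is needed, and the proof also covers orbifolds and the Cartan model. For $G$ compact and $S$ stable under conjugation and inversion, we prove the converse: if $S$ is not stable under powers, the ring of some closed $G$-manifold has no $\lambda$-ring structure at all. The same failure occurs for the $g$-equivariant ring of Liu and Ma, for every $g\neq1$. Finally, we determine for each closed $G$-manifold whether exterior powers extend to a pre-$\lambda$-ring structure on that ring.
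\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{s00}

The identities satisfied by exterior powers of vector bundles are encoded in Grothendieck's notion of a $\lambda$-ring \cite{Gr58,ATall69}. The additive identities alone define a pre-$\lambda$-ring. Representation rings and topological K-rings are $\lambda$-rings, and so is the arithmetic K-ring of Gillet and Soul\'e \cite{GS90}, by a theorem of Roessler \cite{Ro01}.

Differential K-theory \cite{HS05,FL10} combines vector bundles with connections and differential forms. Versions for finite group actions and for orbifolds are due to Szabo--Valentino \cite{SV10}, Ortiz \cite{Or09} and Bunke--Schick \cite{BS13}. On the differential K-ring $\hK(B)$ of a closed manifold, Bunke \cite{Bunke10} constructed Adams operations, and Liu and Ma \cite{LM20} constructed a pre-$\lambda$-ring structure. Recently Liu and Ma showed, by means of a splitting principle, that the latter is a $\lambda$-ring structure \cite[Theorem 2.4]{LM26a}. Given an element $g$ of a compact Lie group $G$, they proved the same for a ring $\hK_{T_g}(B)$, whose forms have coefficients in the representation ring of the closed subgroup $T_g$ generated by $g$ \cite[Theorem 5.3]{LM26a}.

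Their localization formulas for $\eta$-invariants and $\eta$-forms \cite{LM20,LM26b} use a different ring $\hK_g(B)$, in which all characters are evaluated at $g$. They point out in \cite[\S 5]{LM26a} the difficulty of constructing a $\lambda$-ring structure, or even a pre-$\lambda$-ring structure, on $\hK_g(B)$.

Here we consider, for any subset $S\subset G$, the ring $\hK_S(B)$ which records Chern--Simons forms at all elements of $S$, and we find the exact range in which the theorem of Liu and Ma holds for these rings. Theorem \ref{thm:A} shows that $\hK_S(B)$ is a $\lambda$-ring whenever $S$ is stable under positive powers, for any smooth action of any Lie group. This includes the fully equivariant case $S=G$. The theorem also applies to orbifolds and to the Cartan model, and it contains both $\lambda$-ring theorems of \cite{LM26a}. Its proof needs no splitting principle.

Our main result, Theorem \ref{thm:B}, is the converse for compact $G$. If some positive power of an element of $S$ is not conjugate to an element of $S\cup S^{-1}$, then for a suitable closed $G$-manifold $B$ the ring $\hK_S(B)$ admits no $\lambda$-ring structure. This is a statement about the abstract ring: the operations are not assumed to be natural, continuous, or related to exterior powers. In particular, $\hK_g(B)$ admits a $\lambda$-ring structure for all closed $B$ if and only if $g=1$ (Corollary \ref{cor:g}). The question on pre-$\lambda$-ring structures is answered for each individual $B$ in Theorem \ref{thm:C}.

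The plan is the following. Section \ref{s01} recalls what we need about $\lambda$-rings. Section \ref{s02} defines the differential K-rings and states Theorems \ref{thm:A} and \ref{thm:B}, which are proved in Sections \ref{s03} and \ref{s04}. Section \ref{s05} is devoted to $\hK_g(B)$.

\section{$\lambda$-rings and Adams operations}\label{s01}

Our terminology is that of \cite[\S 1]{LM26a}. The facts below can be found in \cite[Part I]{ATall69} and \cite[Chapter I]{Kn73}. Ring homomorphisms preserve the identity.

\begin{defn}
A \emph{pre-$\lambda$-ring structure} on a commutative ring $A$ is a sequence of maps $\lambda^n:A\to A$, $n\ge0$, such that $\lambda_t(x)=\sum_n\lambda^n(x)t^n$ satisfies
\begin{align}
\lambda_t(x)\equiv1+xt \pmod{t^2},\qquad \lambda_t(x+y)=\lambda_t(x)\lambda_t(y).
\end{align}
It is a \emph{$\lambda$-ring structure} if in addition $\lambda_t(1)=1+t$ and
\begin{align}\label{eq:1.2}
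\begin{split}
\lambda^n(xy)&=P_n(\lambda^1x,\dots,\lambda^nx;\lambda^1y,\dots,\lambda^ny),\\
\lambda^n(\lambda^lx)&=P_{n,l}(\lambda^1x,\dots,\lambda^{nl}x),
\end{split}
\end{align}
where $P_n$ and $P_{n,l}$ are Grothendieck's universal polynomials.
\end{defn}

The representation ring $R(K)$ of a compact Lie group $K$ is a $\lambda$-ring. We identify its elements with their characters.

The Adams operations of a pre-$\lambda$-ring are the additive maps $\Psi^k$ defined by
\begin{align}
\frac{d}{dt}\log\lambda_t(x)=\sum_{k\ge1}(-t)^{k-1}\Psi^k(x).
\end{align}
Thus $\Psi^k(x)$ is the $k$-th Newton polynomial in $\lambda^1x,\dots,\lambda^kx$.

\begin{defn}
An \emph{Adams system} on a commutative ring $A$ is a sequence of ring endomorphisms $\psi^n$, $n\geq1$, such that
\begin{align}
\psi^1=\mathrm{id},\qquad\psi^l\psi^n=\psi^{ln},\qquad \psi^p(x)-x^p\in pA\quad\text{for all primes }p\text{ and all }x\in A.
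\end{align}
\end{defn}

The Adams operations of a $\lambda$-ring form an Adams system. On a $\Q$-algebra, every Adams system comes from a unique $\lambda$-ring structure. A ring homomorphism from a $\lambda$-ring to a torsion free $\lambda$-ring commutes with all $\lambda^n$ as soon as it commutes with all $\Psi^k$.

\section{$S$-equivariant differential K-theory}\label{s02}

Let a Lie group $G$ act smoothly on a manifold $B$. Neither is assumed compact. A \emph{geometric triple} $\ul E=(E,h^E,\nabla^E)$ is an equivariant complex vector bundle of bounded rank, with an invariant Hermitian metric and an invariant Hermitian connection. Its curvature is denoted by $R^E$. We also allow $B$ to be an orbifold, in which case $E$ is an orbifold vector bundle and there is no group.

Let $V(B)$ be the Grothendieck ring of isomorphism classes of geometric triples, where isomorphisms preserve the action, the metric and the connection. Exterior powers make $V(B)$ a pre-$\lambda$-ring. We let $G$ act trivially on $\R$, and we write $\pi:B\times\R\to B$ for the projection and $i_0,i_1:B\to B\times\R$ for the inclusions at $0$ and $1$.

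\begin{defn}\label{defn:model}
A \emph{form model} $\cA$ assigns to $X=B$ and to $X=B\times\R$ a graded commutative differential $\R$-algebra $\cA(X)=\prod_{j\ge0}\cA^j(X)$, and a ring homomorphism $\ch$ from $V(X)$ to the ring $Z^{\ev}(X)$ of closed even elements. It comes with homomorphisms of differential graded algebras $\pi^*,i_0^*,i_1^*$, compatible with $\ch$ and satisfying $i_0^*\pi^*=i_1^*\pi^*=\mathrm{id}$, and with a linear operator $\kappa$ of degree $-1$ on $\cA(B\times\R)$ such that
\begin{align}\label{eq:2.1}
d\kappa+\kappa d=\mathrm{id}-\pi^*i_0^*,\qquad i_0^*\kappa=0,\qquad\kappa\pi^*=0.
\end{align}
We write $\int_0^1:=i_1^*\kappa$.

\emph{Power maps} for $\cA$ are endomorphisms $F_k$, $k\ge1$, of the differential graded algebras $\cA(X)$, commuting with $\pi^*,i_0^*,i_1^*,\kappa$, such that $F_1=\mathrm{id}$, $F_kF_l=F_{kl}$ and
\begin{align}\label{eq:2.2}
\ch\circ\Psi^k=\Psi^k_{\cA}\circ\ch,\qquad\text{where }\Psi_{\cA}^k:=k^lF_k\text{ on }\cA^{2l}\oplus\cA^{2l-1}.
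\end{align}
\end{defn}

In all the examples, $\kappa$ is integration from $0$ along the factor $\R$. For $g\in G$, let $B^g$ be its fixed point set and $Z(g)$ its centralizer, and set
\begin{align}
\ch_g(\ul E)=\Tr\Big[g\exp\Big(\frac{\ii}{2\pi}R^E\Big)\Big]\in\Omega^{\ev}(B^g,\C).
\end{align}
For a non-proper action, $B^g$ may fail to be a submanifold. A form on $B^g$ then means a family of forms $\omega_f\in\Omega(U,\C)$, indexed by the smooth maps $f:U\to B$ with image in $B^g$, and compatible with pull-back.

Over $B^g$, the matrix $Q=g\exp(\frac{\ii}{2\pi}R^E)$ has entries in the commutative ring of even forms, and $\ch_g(\Lambda^n\ul E)=\Tr[\Lambda^nQ]$. Newton's formula gives $\ch_g(\Psi^k\ul E)=\Tr[Q^k]$. As $g$ commutes with $R^E$, the components of degree $2l$ satisfy
\begin{align}\label{eq:2.4}
\ch_g(\Psi^k\ul E)^{(2l)}=k^l\,\ch_{g^k}(\ul E)^{(2l)}\big|_{B^g}.
\end{align}
This computation proves (\ref{eq:2.2}) in each of the following cases.

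\begin{exam}\label{exam}
(1) For a subset $S\subset G$, let
\begin{align}
\Omega_S(B)=\prod_{g\in S}\Omega(B^g,\C),\qquad \ch=(\ch_g)_{g\in S}.
\end{align}
One may also restrict to the \emph{real} families, with $\omega_{g^{-1}}=\overline{\omega_g}$, or to the \emph{invariant} ones, with $u^*\omega_{ugu^{-1}}=\omega_g$, or to those with both properties. These conditions are imposed whenever both indices lie in $S$. We say that $S$ is \emph{stable under powers} if $g^k\in S$ for all $g\in S$ and $k\ge1$. In that case all four models have the power maps $(F_k\omega)_g=\omega_{g^k}|_{B^g}$.

(2) For $g\in G$, let $\cA_g(B)=\prod_{n\ge1}\Omega(B^g,\C)$, with $\ch=(\ch_{g^n}|_{B^g})_n$ and $(F_k\omega)_n=\omega_{kn}$. If $G$ is compact, evaluation of characters at the elements $g^n$ embeds $\Omega(B^g,\R)\otimes R(T_g)$ in $\cA_g(B)$. This subalgebra is also a form model with power maps, and it is the one used in \cite[\S 5]{LM26a}.

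(3) Suppose that the action is proper and $S$ is stable under powers. In (1), replace $\Omega(B^g,\C)$ by the Cartan complex of the $Z(g)$-manifold $B^g$, completed with respect to the degree, and replace $R^E$ by the equivariant curvature \cite[\S 7.1]{BGV}. Here $F_k$ is restriction from $(Z(g^k),B^{g^k})$ to $(Z(g),B^g)$.

(4) For an orbifold $B$, take the complex forms on the inertia orbifold, or those which are real as in (1). Here $F_k$ is the pull-back by $(x,g)\mapsto(x,g^k)$.
\end{exam}

\begin{defn}\label{defn:K}
For a form model $\cA$, let $W(B)=V(B)\oplus\cA^{\odd}(B)/\im d$, with the commutative and associative product
\begin{align}\label{eq:2.6}
(x,\phi)(x',\phi')=\big(xx',\ \ch(x)\phi'+\phi\ch(x')-d\phi\,\phi'\big).
\end{align}
Define $f_0,f_1:V(B\times\R)\to W(B)$ by
\begin{align}
f_0(x)=(i_0^*x,0),\qquad f_1(x)=\Big(i_1^*x,\int_0^1\ch(x)\Big).
\end{align}
The \emph{differential K-ring} of $\cA$ is
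\begin{align}
\hK_{\cA}(B)=W(B)/J,\qquad J=\im(f_1-f_0).
\end{align}
For $\cA=\Omega_S$ we write $\hK_S(B)$, and for $S=\{g\}$ we write $\hK_g(B)$.
\end{defn}

Let us check that $J$ is an ideal. The curvature map $R(x,\phi)=\ch(x)-d\phi$ is a ring homomorphism, and it vanishes on $J$ by (\ref{eq:2.1}). With $a(\phi)=(0,\phi)$, formula (\ref{eq:2.6}) gives
\begin{align}\label{eq:2.9}
w\cdot a(\phi)=a(R(w)\phi)\qquad\text{for }w\in W(B).
\end{align}
Hence $J\cdot a(\phi)=0$. Moreover $(y,0)f_j(x)=f_j(\pi^*y\cdot x)$ for $j=0,1$; for $j=1$ this is a special case of (\ref{eq:3.3}) below. So $J$ is an ideal. We denote the class of $(x,\phi)$ by $[x,\phi]$, and we keep the letters $a$ and $R$ for the induced maps.

Suppose that $G$ is compact and $B$ is closed. The two ends of a triple on $B\times\R$ have isomorphic underlying bundles. Any two triples on the same bundle arise in this way, and $\int_0^1\ch$ is then their Chern--Simons class $\widetilde{\ch}$. Therefore $\hK_g(B)$ is the ring of \cite[Definition 2.14]{LM20}. In the same way, real forms with $G=S=\{1\}$ give the ring $\hK(B)$ of \cite{FL10}, and Example \ref{exam}(2) gives $\hK_{T_g}(B)$. Forgetting the geometry yields a ring homomorphism $I$ and an exact sequence
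\begin{align}\label{eq:2.10}
\cA^{\odd}(B)/\im d\overset{a}{\longrightarrow}\hK_{\cA}(B)\overset{I}{\longrightarrow}K_G^0(B)\longrightarrow0.
\end{align}

We can now state our two theorems on $\lambda$-ring structures.

\begin{thm}\label{thm:A}
Let $\cA$ be a form model with power maps. Then $\hK_{\cA}(B)$ has a $\lambda$-ring structure such that
\begin{align}\label{eq:2.11}
\lambda^n[\ul E,0]=[\Lambda^n\ul E,0],\qquad\Psi^k[x,\phi]=[\Psi^kx,\Psi^k_{\cA}\phi].
\end{align}
For $\hK(B)$ and $\hK_{T_g}(B)$ it is the structure of \cite{LM26a}.
\end{thm}

For $S\subset G$, put $S^\natural=\{us^{\pm1}u^{-1}:s\in S,\ u\in G\}$.

\begin{thm}\label{thm:B}
Let $G$ be a compact Lie group and $S\subset G$ any subset. If $S^\natural$ is not stable under powers, then there is a closed $G$-manifold $B$ such that the ring $\hK_S(B)$ admits no Adams system, and hence no $\lambda$-ring structure.

Consequently, if $S=S^\natural$, the following are equivalent:
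\begin{enumerate}
\item $S$ is stable under powers;
\item for every $G$-manifold $B$, exterior powers extend to a $\lambda$-ring structure on $\hK_S(B)$;
\item for every closed $G$-manifold $B$, the ring $\hK_S(B)$ admits some $\lambda$-ring structure.
\end{enumerate}
The same statements hold with real or invariant forms, or both.
\end{thm}

\section{Proof of Theorem \ref{thm:A}}\label{s03}

We show that the identities (\ref{eq:1.2}) hold already in $W(B)$. The first lemma is an instance of a known fact about $\Q$-linear tensor categories \cite[\S 4]{He07}.

\begin{lemma}\label{lem:3.1}
The pre-$\lambda$-ring $V(B)$ is a $\lambda$-ring.
\end{lemma}

\begin{proof}
Let $x=\ul{E_1}-\ul{E_2}$ and $y=\ul{E_3}-\ul{E_4}$. After splitting $B$ into finitely many invariant open and closed subsets, we may assume that $E_j$ has constant rank $n_j$. The unitary frames of the four bundles form an equivariant principal bundle with invariant connection and structure group $K=\prod_jU(n_j)$. Passing to associated bundles gives a ring homomorphism $R(K)\to V(B)$. It commutes with exterior powers, and its image contains $x$ and $y$. Since (\ref{eq:1.2}) holds in $R(K)$, it holds for $x$ and $y$.
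\end{proof}

Following Gillet--Soul\'e \cite{GS90} and Liu--Ma \cite{LM20,LM26a}, we consider the $\R$-algebra $\Gamma=Z^{\ev}(B)\oplus\cA^{\odd}(B)/\im d$ with the product
\begin{align}\label{eq:3.1}
(\omega,\phi)*(\omega',\phi')=(\omega\omega',\ \omega\phi'+\phi\omega'-d\phi\,\phi').
\end{align}
If the degrees $2l$ and $2l-1$ are given weight $l$, this product adds weights. Hence the maps $\Psi_{\cA}^k$ form Adams systems on $\Gamma$ and on $Z^{\ev}(X)$, and they make these algebras $\lambda$-rings. The projection $\Gamma\to Z^{\ev}(B)$ is a homomorphism of $\lambda$-rings, and so is $\ch$, by (\ref{eq:2.2}). It follows that
\begin{align}\label{eq:3.2}
W(B)=V(B)\times_{Z^{\ev}(B)}\Gamma
\end{align}
is a $\lambda$-subring of $V(B)\times\Gamma$.

\begin{lemma}\label{lem:3.2}
The maps $f_0,f_1:V(B\times\R)\to W(B)$ are homomorphisms of $\lambda$-rings.
\end{lemma}

\begin{proof}
The map $\omega\mapsto(\omega,0)$ from $Z^{\ev}(B)$ to $\Gamma$ is a ring homomorphism commuting with $\Psi^k_{\cA}$. This settles the case of $f_0$. For $f_1$, it suffices to prove the same two properties for
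\[
Z^{\ev}(B\times\R)\to\Gamma,\qquad\omega\mapsto\Big(i_1^*\omega,\int_0^1\omega\Big).
\]
This map preserves weights and commutes with $F_k$, so it commutes with $\Psi_{\cA}^k$.

Let $\omega,\omega'$ be closed and even. Put $\omega_j=i_j^*\omega$ and $\phi=\int_0^1\omega$, and likewise for $\omega'$. By (\ref{eq:2.1}) we have $\omega=\pi^*\omega_0+d\kappa\omega$, and thus
\[
\omega\omega'=\pi^*(\omega_0\omega_0')+d\eta,\qquad\eta=\pi^*\omega_0\cdot\kappa\omega'+\kappa\omega\cdot\omega'.
\]
As $i_0^*\eta=0$, another use of (\ref{eq:2.1}) gives, modulo $\im d$,
\begin{align}\label{eq:3.3}
\int_0^1\omega\omega'=i_1^*\eta=\omega_0\phi'+\phi\omega_1'=\omega_1\phi'+\phi\omega_1'-d\phi\,\phi'.
\end{align}
Comparison with (\ref{eq:3.1}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $x\in V(B\times\R)$, Lemma \ref{lem:3.2} gives
\begin{align}
\lambda_t\big(f_1(x)-f_0(x)\big)=f_1(\lambda_t(x))\,f_0(\lambda_t(x))^{-1}\equiv1\pmod{J[[t]]}.
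\end{align}
So $\lambda_t$ descends to $W(B)/J$, which inherits the identities (\ref{eq:1.2}). The formulas (\ref{eq:2.11}) hold in $W(B)$ by (\ref{eq:3.2}). Finally, $\lambda^n(\ul E,\phi)$ is the pair formed by $\Lambda^n\ul E$ and the odd part of $\lambda^n(\ch(\ul E),\phi)\in\Gamma$, which is the definition used in \cite{LM26a}.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{s04}

The proof has three parts. We first construct a manifold $M$ and a class $z\in K^0(M)$ whose square occurs in a large system of quadratic relations. We then show that, if $g^p\notin S^\natural$, these relations force the curvature of $\psi^p(z^3)$ at $g$ to vanish. Lastly, we choose $B$ so that this curvature is nonzero in cohomology for every Adams system.

The construction of $M$ is in the spirit of Zabrodsky's mixing of homotopy types \cite{Za76}.

\begin{lemma}\label{lem:M}
For all $m\ge2$ and $N\ge1$, there are a closed connected stably complex manifold $M$ of dimension $2m$, a complex line bundle $L$ on $M$, and classes $x_{i\mu},y_{\mu j}\in H^2(M,\Q)$, $1\le i,j\le N$, $1\le\mu\le m$, such that $c=c_1(L)$ satisfies
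\begin{align}\label{eq:4.1}
\int_Mc^m=1,\qquad\sum_{\mu=1}^mx_{i\mu}y_{\mu j}=\delta_{ij}c^2 .
\end{align}
\end{lemma}

\begin{proof}
The rational cohomology of $P=\CP^\infty\times K(\Q,2)^{2mN}$ is a polynomial ring $\Q[c,x_{i\mu},y_{\mu j}]$. The classes $r_{ij}=\sum_\mu x_{i\mu}y_{\mu j}-\delta_{ij}c^2$ define a map $P\to K(\Q,4)^{N^2}$. Let $X$ be its homotopy fibre, and let $\varpi:X\to\CP^\infty$ be the projection. The Sullivan model \cite{Su77} of $X$ is the Koszul complex of the $r_{ij}$. Hence the kernel of $H^*(P,\Q)\to H^*(X,\Q)$ is the ideal generated by the $r_{ij}$.

This ideal does not contain $c^m$. Indeed, let $D$ be the rational cohomology ring of the connected sum of $N$ copies of $S^2\times S^2$. It has classes with $x_iy_j=\delta_{ij}w$, where $w\neq0$ and $w^2=0$. In the ring
\[
D^{\otimes m}[c]\big/\big(c^2-w^{(1)}-\dots-w^{(m)}\big),
\]
where superscripts indicate tensor factors, the elements $x_{i\mu}=x_i^{(\mu)}$ and $y_{\mu j}=y_j^{(\mu)}$ satisfy $r_{ij}=0$, while $c^{2m}=m!\,w^{(1)}\cdots w^{(m)}\ne0$.

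Thus $\varpi$ is surjective on rational homology in degrees $\le2m$. So the cokernel of the map of complex bordism groups
\begin{align}\label{eq:4.2}
\varpi_*:MU_{2m}(X)\to MU_{2m}(\CP^\infty)
\end{align}
is a torsion group. On the other hand, the homotopy fibre of $\varpi$ fibres over $K(\Q,2)^{2mN}$ with fibre $K(\Q,3)^{N^2}$. It therefore has the mod $\ell$ homology of a point, for every prime $\ell$. It follows that $\varpi$ is an isomorphism on mod $\ell$ homology, and hence on complex bordism with coefficients in $\Z/\ell$. So the relative group $MU_{2m}(\CP^\infty,X)$ is torsion free. It contains the cokernel of (\ref{eq:4.2}), which must then vanish.

Choose $M\to X$ representing a preimage of $[\CP^m\subset\CP^\infty]$. Since $X$ is connected, we can make $M$ connected by taking connected sums. The classes pulled back from $X$ satisfy (\ref{eq:4.1}).
\end{proof}

For the rest of this section we fix a prime $p$, and we take $M$ as in Lemma \ref{lem:M} with
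\begin{align}\label{eq:4.3}
m=3p,\qquad N=m4^m.
\end{align}
Put $z=[L]-1\in K^0(M)$. The Chern character is a rational isomorphism, and $\ch(z^2)$ is a multiple of $c^2$ in $H^{\ev}(M,\Q)$. After clearing denominators and killing torsion, (\ref{eq:4.1}) gives classes $\mathsf x_{i\mu},\mathsf y_{\mu j}\in K^0(M)$ of rank zero and an integer $n_0\ge1$ with
\begin{align}\label{eq:4.4}
\sum_{\mu=1}^m\mathsf x_{i\mu}\mathsf y_{\mu j}=n_0\delta_{ij}z^2\quad\text{in }K^0(M).
\end{align}

Let $H$ be a closed abelian subgroup of $G$, with character group $\widehat H$. Let $Y$ be a closed $H$-manifold with an $H$-invariant smooth map $q:Y\to M$, and put
\begin{align}\label{eq:4.5}
B=G\times_HY,\qquad\text{so that}\quad K^0_G(B)=K^0_H(Y).
\end{align}
We extend $q$ to a $G$-invariant map on $B$. It induces a ring homomorphism $q^*:\hK(M)\to\hK_S(B)$.

Fix a $G$-invariant connection on the principal bundle $G\to G/H$. Write its curvature, pulled back to $B$, as $\sum_j\Theta_jX_j$, where $(X_j)$ is a basis of the Lie algebra of $H$. Each $\chi\in\widehat H$ has an associated line bundle with metric and connection, and we obtain a ring homomorphism
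\begin{align}
\xi:R(H)\to\hK_S(B).
\end{align}
Let $s\in S$ and $[u,y]\in B^s$. Then $s'=u^{-1}su$ lies in $S^\natural\cap H$, and $s$ acts on the fibre of the line bundle of $\chi$ by $\chi(s')$. These scalars are locally constant on $B^s$, and hence so is $s'$. In multi-index notation, we find for $e\in R(H)$ that
\begin{align}\label{eq:4.7}
R(\xi(e))_s=\sum_{|\alpha|\le\dim B}\frac{(X^\alpha e)(s')}{\alpha!}\Big(\frac{\ii\Theta}{2\pi}\Big)^\alpha\qquad\text{on }B^s.
\end{align}

No continuity is assumed in the next proposition. Its first step adapts the argument by which Bade and Curtis \cite{BC60} obtained the finite singularity set of a homomorphism of Banach algebras. Its last step is a pointwise dimension count, of the kind used for geometrically formal manifolds \cite{Ko01}.

\begin{prop}\label{prop:vanish}
Let $h\in H\setminus S^\natural$. Let $\rho:\hK_S(B)\to\Omega^{\ev}(M,\C)$ be a ring homomorphism such that, for every $e\in R(H)$, the degree zero part of $\rho(\xi(e))$ is the constant $e(h)$. Then $z$ has a lift $\hat z\in\hK(M)$ with $\rho(q^*\hat z)^3=0$.
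\end{prop}

\begin{proof}
For a real odd form $\alpha$ on $M$, put $b(\alpha)=a(q^*\alpha)\in\hK_S(B)$. Call an open set $U\subset M$ \emph{null} if $\rho(b(\alpha)b(\beta))=0$ for all real odd forms $\alpha,\beta$ with compact support in $U$. Let $\Sigma$ be the set of points of $M$ which have no null neighbourhood.

\emph{Step 1: $\Sigma$ is finite.} Otherwise there are pairwise disjoint open sets $U_1,U_2,\dots$ which meet $\Sigma$, and forms $\alpha_i,\beta_i$ with compact support in $U_i$, such that
\[
\omega_i:=\rho(b(\alpha_i)b(\beta_i))\ne0 .
\]
Let $\omega_i'$ be the nonzero homogeneous component of $\omega_i$ of lowest degree. Fix a Riemannian metric on $M$, and denote by $\|\cdot\|$ the supremum norm on forms. Exhaust $H\setminus\{h,h^{-1}\}$ by compact sets $K_1\subset K_2\subset\cdots$. We can choose $e_i\in R(H)\otimes\Q$ with
\begin{align}\label{eq:4.8}
\|\alpha_i\|_{C^i}\max_{|\gamma|\le\dim B}\ \sup_{K_i}|X^\gamma e_i|<2^{-i},\qquad
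|e_i(h)|\,\|\omega_i'\|>i\,\|\rho(b(\beta_i))\|.
\end{align}
Indeed, both inequalities hold for a real smooth function on $H$ which is invariant under inversion, vanishes near $K_i$, and is large at $h$. Its Fourier series has real coefficients and converges in $C^\infty$. So it suffices to truncate this series and approximate the coefficients by rational numbers.

Extend $R\circ\xi$ linearly over $\Q$. Each point of $S^\natural\cap H$ lies in $K_i$ for all large $i$, and each $B^s$ has finitely many components. By (\ref{eq:4.7}) and (\ref{eq:4.8}), the series
\begin{align}
\phi=\sum_{i\ge1}R(\xi(e_i))\,q^*\alpha_i
\end{align}
converges in $C^\infty$ on $B^s$ for every $s\in S$. Its sum is a real and invariant element of $\Omega_S^{\odd}(B)$. Choose $n_i\ge1$ with $n_ie_i\in R(H)$. Since the $U_i$ are disjoint, (\ref{eq:2.9}) gives
\[
n_i\,a(\phi)\,b(\beta_i)=\xi(n_ie_i)\,b(\alpha_i)\,b(\beta_i).
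\]
Apply $\rho$ and divide by $n_i$. We see that $e_i(h)\omega_i'$ is a homogeneous component of $\rho(a(\phi))\,\rho(b(\beta_i))$. Hence, for a constant $C_0$ depending only on $m$,
\[
i\,\|\rho(b(\beta_i))\|<C_0\,\|\rho(a(\phi))\|\,\|\rho(b(\beta_i))\|\qquad\text{for all }i.
\]
This is impossible, so $\Sigma$ is finite.

\emph{Step 2: the relations pass to forms.} A closed form with no part of degree zero is exact near $\Sigma$. So we can lift $z,\mathsf x_{i\mu},\mathsf y_{\mu j}$ to classes $\hat z,\hat{\mathsf x}_{i\mu},\hat{\mathsf y}_{\mu j}\in\hK(M)$ whose curvatures vanish near $\Sigma$. By (\ref{eq:2.10}) and (\ref{eq:4.4}), there are real odd forms $\phi_{ij}$ with
\begin{align}\label{eq:4.10}
\sum_\mu\hat{\mathsf x}_{i\mu}\hat{\mathsf y}_{\mu j}-n_0\delta_{ij}\hat z^2=a(\phi_{ij}).
\end{align}
They are closed near $\Sigma$. After subtracting exact forms, we may assume that they vanish near $\Sigma$.

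By a partition of unity, $\phi_{ij}$ is a finite sum of forms $\alpha$, each with compact support in a null coordinate ball $U$. The form $R(\hat z)$ is exact on $U$. So there is a real odd form $\beta$ with compact support in $U$ such that $R(\hat z)=-d\beta$ on the support of $\alpha$. By (\ref{eq:2.9}) we have $\hat z\,a(\alpha)=a(\beta)a(\alpha)$, and this class is killed by $\rho':=\rho\circ q^*$. Multiplying (\ref{eq:4.10}) by $\hat z$, we obtain the identities of differential forms
\begin{align}\label{eq:4.11}
\sum_\mu\rho'(\hat z\hat{\mathsf x}_{i\mu})\,\rho'(\hat{\mathsf y}_{\mu j})=n_0\delta_{ij}\,\rho'(\hat z)^3.
\end{align}

\emph{Step 3: a dimension count.} Suppose that $\rho'(\hat z)^3$ is nonzero at a point $x\in M$. By (\ref{eq:4.11}), the $N$ vectors
\[
\big(\rho'(\hat z\hat{\mathsf x}_{i\mu})_x\big)_{1\le\mu\le m}\in(\Lambda^{\ev}T^*_xM\otimes\C)^m,\qquad1\le i\le N,
\]
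are linearly independent. Thus $N\le m2^{2m-1}$, contrary to (\ref{eq:4.3}). This proves the proposition.
\end{proof}

The following lemma will be needed when $g$ has infinite order. The infinite product in its proof is the one familiar from refinement equations \cite{Da92}.

\begin{lemma}\label{lem:cocycle}
Let $H=T\times C$, where $T$ is a torus and $C$ is a finite abelian group. Let $\theta_n\in R(H)$, $n\geq 1$, satisfy
\begin{align}\label{eq:4.12}
\theta_{ln}(t)=\theta_l(t)\,\theta_n(t^l)\quad(t\in H),\qquad\theta_n|_C=1.
\end{align}
Then no $\theta_n$ has a zero on $H$.
\end{lemma}

\begin{proof}
Write $T=\R^r/\Z^r$, and view $\theta_n|_T$ as a periodic function on $\R^r$. Since $\theta_2(0)=1$, the product
\[
f(v)=\prod_{j\ge1}\theta_2(2^{-j}v)=\lim_{j\to\infty}\theta_{2^j}(2^{-j}v)
\]
converges locally uniformly on $\R^r$. It vanishes only where a factor vanishes, and $f(0)=1$. By (\ref{eq:4.12}), we have $\theta_{2^j}(2^{-j}v)\theta_n(v)=\theta_n(2^{-j}v)\theta_{2^j}(2^{-j}nv)$. In the limit,
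\begin{align}\label{eq:4.13}
f(nv)=\theta_n(v)f(v).
\end{align}

Let $v\in\Z^r$, and let $\zeta$ be a primitive $2^j$-th root of unity. Then $\theta_2(2^{-j}v)$ is an integer combination of powers of $\zeta$ whose coefficients add up to $1$. It is congruent to $1$ modulo the non-unit $1-\zeta$ of $\Z[\zeta]$, so it is nonzero. Thus $f(v)\ne0$. For $l,n\ge1$, (\ref{eq:4.13}) gives
\begin{align}\label{eq:4.14}
\theta_n(lv/n)\,f(lv/n)=f(lv)=f(v)\neq0 .
\end{align}
Comparing $l=1$ with $l=n+1$, we get $f(v/n)=f(v+v/n)$. Letting $n\to\infty$ shows that $f(v)=1$. Now (\ref{eq:4.14}) says that $f(v/n)=\theta_n(v/n)^{-1}$ for all $v\in\Z^r$ and $n\ge1$. So $f$ is $\Z^r$-periodic on $\Q^r$, and by continuity it descends to $T$.

If $f(t)=0$ for some $t\in T$, then $f(t^n)=0$ for all $n\geq1$ by (\ref{eq:4.13}). This is impossible, because the identity lies in the closure of these powers. So $f$ has no zero on $T$, and by (\ref{eq:4.13}) neither has any $\theta_n$.

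Finally, let $k=|C|$. For $t\in H$ we have $\theta_n(t)\theta_k(t^n)=\theta_k(t)\theta_n(t^k)$, and the last factor is nonzero. Hence $\theta_k(t)=0$ whenever $\theta_n(t)=0$ or $\theta_k(t^n)=0$. In particular, it suffices to treat $\theta_k$. If $\theta_k$ vanished at $(v,t_0)\in T\times C$, it would vanish at $(v/n,t_0)$ for all $n\equiv1\pmod k$. It would then vanish at $(0,t_0)$, contrary to (\ref{eq:4.12}).
\end{proof}

\begin{prop}\label{prop:rigid}
Let $g\in G$ and $H=T_g$. There are a closed $H$-manifold $Y$, an invariant smooth map $q:Y\to M$ and a section $\iota:M\to Y^H$ of $q$ with the following properties. The group $K^0_H(Y)$ has no nonzero divisible subgroup, and for every Adams system $(\psi^n)$ on $K_H^0(Y)$:
\begin{enumerate}
\item for $\chi\in\widehat H$, the restriction of $\psi^p(\chi)$ to a point of $\iota(M)$ is $\chi^p\in R(H)$;
\item $\ch_g\big(\iota^*\psi^p(q^*z)\big)^3\ne0$ in $H^{\ev}(M,\C)$.
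\end{enumerate}
\end{prop}

\begin{proof}
\emph{Case 1: $g$ has finite order.} Let $Y=M\times\prod_{t\in H}\CP^2$, where $H$ permutes the copies of $\CP^2$ by translation. Let $q$ be the projection, and let $\iota$ be given by a point of the diagonal. The group $K_H^0(Y)$ is finitely generated \cite{Segal68}.

The restriction $\eta\in R(H)$ considered in (1) is a unit of finite order. So all its values have modulus $1$, and by the orthogonality relations $\pm\eta\in\widehat H$. Since $\eta\equiv\chi^p\pmod p$, we get $\eta=\chi^p$ if $p$ is odd, and $\eta=\pm\chi^2$ if $p=2$.

To find this sign, consider
\[
x=\Big[\bigoplus_{t\in H}\mathrm{pr}_t^*\mathcal O(1)\Big]-\big[\C[H]\big]\in K_H^0(Y).
\]
In both bundles $H$ permutes the summands freely, so $(\chi-1)x=0$. Let $j:K_H^0(Y)\to K^0(\CP^2)=\Z[v]/(v^3)$ forget the action and restrict to one factor $\CP^2$. Here $v=[\mathcal O(1)]-1=j(x)$. Then
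\[
(j\psi^2(\chi)-1)\cdot j\psi^2(x)=0,\qquad j\psi^2(x)\equiv v^2\not\equiv0\pmod2 .
\]
A zero divisor of $\Z[v]/(v^3)$ has rank zero. So $\psi^2(\chi)$ has rank $1$, and (1) follows.

We have $\psi^p(q^*z)^3=q^*z^m+py$ for some $y\in K^0_H(Y)$. By the integrality theorem \cite{AH59}, $\int_M\Td(M)\ch(E)\in\Z$ for every complex vector bundle $E$ on $M$. Hence $\beta=\int_M\Td(M)\ch_g(\iota^*y)$ is an algebraic integer. Property (2) follows, because (\ref{eq:4.1}) gives
\begin{align}
\int_M\Td(M)\ch_g\big(\iota^*\psi^p(q^*z)\big)^3=1+p\beta\ne0.
\end{align}

\emph{Case 2: $g$ has infinite order.} Write $H=T\times C$, where $T$ is a torus of positive dimension and $C$ is finite. Choose generators $\chi_1,\dots,\chi_k$ of $\widehat H$, all of infinite order, with $\chi_1|_C=1$. On the trivial $H$-manifold $M$, consider the equivariant line bundles
\[
L_0=L\otimes\chi_1,\qquad L_i=\chi_i\quad(1\le i\le k).
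\]
Let $q:Y\to M$ be the fibre product of the bundles $\mathbb P(\C\oplus L_i)$, $0\le i\le k$, and let $\cL_i$ be their tautological line bundles. By the projective bundle theorem \cite[Proposition 3.9]{Segal68},
\begin{align}\label{eq:4.16}
K_H^0(Y)=\big(R(H)\otimes K^0(M)\big)[\cL_0,\dots,\cL_k]\big/\big((\cL_i-1)(\cL_i-L_i)\big)_{0\le i\le k}.
\end{align}
As a group, this is a direct sum of copies of $K^0(M)$, so it has no nonzero divisible subgroup.

Put $\cK=R(H)\otimes H^{\ev}(M,\Q)$. We view its elements as functions from $H$ to $H^{\ev}(M,\C)$. Its nilradical $\cN$ consists of the elements with no part of degree zero. A choice $\nu$ of one summand in each $\C\oplus L_i$ defines a section $M\to Y^H$. Restriction to this section, followed by the Chern character, gives a ring homomorphism $r_\nu:K^0_H(Y)\to\cK$, which is surjective over $\Q$. Let $\iota$ be the section which selects every $L_i$, and write $r$ for the corresponding homomorphism.

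We first claim that
\begin{align}\label{eq:4.17}
\psi^n(\ker r_\nu)\subset\ker r_\nu .
\end{align}
It suffices to treat a prime $n=\ell$. Let $\tau=\prod_i(\cL_i-L_i')$, where $L_i'\in\{1,L_i\}$ is the summand not selected by $\nu$. If $r_\nu(x)=0$, then $x\tau$ is torsion by (\ref{eq:4.16}), so $r_\nu(\psi^\ell x)\,r_\nu(\psi^\ell\tau)=0$. The degree zero part of $r_\nu(\psi^\ell\tau)$ lies in $R(H)$. Modulo $\ell$ and up to sign, it is a product of elements $1-\chi_i^\ell$. These are not zero divisors in $\mathbb F_\ell[\widehat H]$, since the $\chi_i$ have infinite order. As $R(H)$ is a free abelian group, this degree zero part is not a zero divisor in $R(H)$ either. Hence $r_\nu(\psi^\ell\tau)$ is not a zero divisor in $\cK$, and (\ref{eq:4.17}) follows.

Through $r$, each $\psi^n$ now induces a ring endomorphism of $\cK$, still written $\psi^n$. Let $\nu$ differ from $\iota$ in the $i$-th factor only. By (\ref{eq:4.16}), $r$ and $r_\nu$ agree modulo $r(L_i)-1$. Since $r_\nu(\cL_i)=1$, (\ref{eq:4.17}) gives $r_\nu(\psi^n\cL_i)=1$. Therefore, in $\cK$,
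\begin{align}\label{eq:4.18}
\psi^n(\chi_i)\equiv1\pmod{\chi_i-1},\qquad\psi^n(\chi_1e^c)\equiv1\pmod{\chi_1e^c-1}.
\end{align}

Let $\ell$ be a prime, and let $\eta\in R(H)$ be the degree zero part of $\psi^\ell(\chi_i)$. Then $\eta\chi_i^{-\ell}$ is a unit lying in $1+\ell R(H)$. On a component $T\times\{t_0\}$ of $H$, it is an invertible Laurent polynomial, hence a monomial. Its constant term is $1+\ell\beta$ with $\beta$ an algebraic integer, so it is nonzero. Thus $\eta\chi_i^{-\ell}$ is locally constant on $H$. By (\ref{eq:4.18}) it equals $1$ on $\ker\chi_i$, which meets every component. So $\eta=\chi_i^\ell$, and (1) is proved. Since every $\psi^n$ preserves $\cN$, we have more generally
\begin{align}\label{eq:4.19}
\psi^n(\chi)\equiv\chi^n\pmod{\cN}\qquad\text{for }\chi\in\widehat H,\ n\ge1.
\end{align}

Let $\gamma_n$ be the degree two part of $\psi^n(c)\in\cN$. We next show that
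\begin{align}\label{eq:4.20}
\gamma_n(t)=nc\qquad\text{for }t\in C.
\end{align}
Choose $X$ in the complexified Lie algebra of $H$ with $d\chi_1(X)=-1$. Consider the ring homomorphism
\[
\epsilon:\cK\to H^{\ev}(M,\C)/H^{\ge4},\qquad f\otimes x\mapsto\big(f(t)+(Xf)(t)\,c\big)x .
\]
It sends $\chi_1e^c$ to $1$, so it sends $\psi^n(\chi_1e^c)$ to $1$ by (\ref{eq:4.18}). By (\ref{eq:4.18}) and (\ref{eq:4.19}), the difference $\psi^n(\chi_1)-\chi_1^n$ vanishes at $t$ and lies in $\cN$. Hence $\epsilon$ kills it. We conclude that $(1-nc)(1+\gamma_n(t))=1$ modulo $H^{\geq4}$, which is (\ref{eq:4.20}).

Define $\theta_n=\int_M(\gamma_n/n)^m\in R(H)\otimes\Q$. By (\ref{eq:4.1}) and (\ref{eq:4.20}),
\begin{align}\label{eq:4.21}
\psi^n(c^m)=n^m\theta_nc^m,\qquad\theta_n|_C=1.
\end{align}
Apply $\psi^l$ to the first equation. Since $\cN c^m=0$, (\ref{eq:4.19}) yields $\theta_{ln}(t)=\theta_l(t)\theta_n(t^l)$.

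For a prime $\ell$, write $\psi^\ell(q^*z)=q^*z^\ell+\ell y$. Comparing parts of degree two, we see that $\gamma_\ell/\ell$ is the degree two part of $r(y)$. This part is given by first Chern classes, so it comes from $R(H)\otimes H^2(M,\Z)$. Hence $\theta_\ell\in R(H)$, and then $\theta_n\in R(H)$ for all $n$. Lemma \ref{lem:cocycle} now applies, and (\ref{eq:4.21}) gives
\[
\ch_g\big(\iota^*\psi^p(q^*z)\big)^m=p^m\theta_p(g)\,c^m\ne0 .
\]
As $m\ge3$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $S^\natural$ is not stable under powers. Then $g^p\notin S^\natural$ for some $g\in S^\natural$ and some prime $p$. Replacing $g$ by a conjugate of $g^{\pm1}$, we may assume that $g\in S$. Let $H=T_g$, take $Y$ from Proposition \ref{prop:rigid}, and define $B$ by (\ref{eq:4.5}).

Assume that $(\hat\psi^n)$ is an Adams system on $\hK_S(B)$. The kernel of $I$ is divisible by (\ref{eq:2.10}), while $K_H^0(Y)$ has no nonzero divisible subgroup. So every $\hat\psi^n$ preserves $\ker I$, and we obtain an Adams system $(\psi^n)$ on $K^0_H(Y)$. Regard $\iota$ as a map $M\to B^g$, and consider the ring homomorphism
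\begin{align}
\rho:\hK_S(B)\to\Omega^{\ev}(M,\C),\qquad\rho(x)=\iota^*R(\hat\psi^px)_g .
\end{align}
The form $\rho(x)$ is closed, and it represents $\ch_g(\iota^*\psi^pI(x))$. By Proposition \ref{prop:rigid}(1), Proposition \ref{prop:vanish} applies with $h=g^p$. Hence $\rho(q^*\hat z)^3=0$ for some lift $\hat z$ of $z$, which contradicts Proposition \ref{prop:rigid}(2).

This proves the first assertion, and with it (3)$\Rightarrow$(1). The implication (1)$\Rightarrow$(2) follows from Theorem \ref{thm:A}, and (2)$\Rightarrow$(3) is trivial. All the forms on $B$ constructed above are real and invariant, so the proof covers the other three models as well.
\end{proof}

\section{$g$-equivariant differential K-theory}\label{s05}

In this section $G$ is a compact Lie group, $g\in G$, and $B$ is a closed $G$-manifold.

\begin{cor}\label{cor:g}
The ring $\hK_g(B)$ admits a $\lambda$-ring structure for every closed $G$-manifold $B$ if and only if $g=1$.
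\end{cor}

\begin{proof}
For $g=1$, use Theorem \ref{thm:A}. For $g\ne1$, the set $\{g\}^\natural$ is compact and does not contain $1$, whereas $1$ lies in the closure of the positive powers of $g$. So Theorem \ref{thm:B} applies.
\end{proof}

Pre-$\lambda$-ring structures behave differently. Let $\cA_g$ be the model of Example \ref{exam}(2). Projection to the first factor gives a surjective ring homomorphism
\begin{align}\label{eq:5.1}
\mathrm{pr}:\hK_{\cA_g}(B)\to\hK_g(B),
\end{align}
whose source is a $\lambda$-ring by Theorem \ref{thm:A}. For any additive section $\sigma$ of $\mathrm{pr}$, the maps $\mathrm{pr}\circ\lambda^n\circ\sigma$ form a pre-$\lambda$-ring structure. The kernel $\{a(\phi):\phi_1=0\}$ of $\mathrm{pr}$ is divisible, so sections exist. Thus $\hK_g(B)$ always has some non-canonical pre-$\lambda$-ring structure. The next theorem says when one of them extends the exterior powers.

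\begin{thm}\label{thm:C}
The following are equivalent.
\begin{enumerate}
\item The ring $\hK_g(B)$ has a pre-$\lambda$-ring structure with $\lambda^n[\ul E,0]=[\Lambda^n\ul E,0]$ for all $n$ and all geometric triples $\ul E$.
\item For each $k\ge1$ with $g^k\notin\{g\}^\natural$, every $Z(g^k)$-invariant odd form on $B^{g^k}$ restricts to an exact form on $B^g$.
\end{enumerate}
\end{thm}

For the proof, we need to know that invariant connections have enough Chern--Simons forms.

\begin{lemma}\label{lem:CS}
Let $h$ be a power of $g$. Suppose that $\widetilde{\ch}_h(\ul{E_0},\ul{E_1})|_{B^g}=0$ whenever the triples $\ul{E_0}$ and $\ul{E_1}$ differ only in their connections. Then every $Z(h)$-invariant odd form on $B^h$ restricts to an exact form on $B^g$.
\end{lemma}

\begin{proof}
Fix an odd integer $n\ge1$. Let $\ul E$ be a triple, and let $A\in\Omega^1(B,\End E)$ be invariant and skew-adjoint. The Chern--Simons class at $h$ of the connections $\nabla^E$ and $\nabla^E+tA$ is represented by
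\begin{align}\label{eq:5.2}
\frac{\ii}{2\pi}\int_0^t\Tr\Big[hA\exp\Big(\frac{\ii}{2\pi}\big(R^E+s[\nabla^E,A]+s^2A^2\big)\Big)\Big]ds .
\end{align}
In degree $n$, the coefficient of $t^n$ is a nonzero multiple of $\Tr[hA^n]$. So this form is exact on $B^g$. It is a complex polynomial in $A$, and therefore the same holds for all invariant $A\in\Omega^1(B,\End E)$.

Let $U$ be a finite dimensional unitary representation of $G$, and let $\omega\in\Omega^n(B,\End U)$ be invariant. On $E=\bigoplus_{j=0}^{n-1}\Lambda^j(TB)\otimes_{\R}U$, define an invariant $1$-form $A$ as follows. For $v\in TB$, the map $A(v)$ is exterior multiplication by $v$ on the summands with $j<n-1$. It sends an element $w\otimes e$ of the last summand to the element $\omega(v\wedge w)e$ of the first. Then $A^n$ preserves each summand, and it equals $n!\,\omega$ on the first. On $B^h$, the form $A$ commutes with $h$. As $n$ is odd, cyclicity of the trace shows that all summands contribute equally, so
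\[
\Tr[hA^n]=n\cdot n!\,\Tr[h\omega]\qquad\text{on }B^h .
\]
Thus $\Tr[h\omega]$ is exact on $B^g$.

Now let $\beta\in\Omega^n(B^h,\C)$ be $Z(h)$-invariant, and extend it to a form $\tilde\beta$ on $B$. For $Q\in\End U$, apply the above to $\omega=\int_G(u^{-1})^*\tilde\beta\otimes uQu^{-1}\,du$. We find that
\begin{align}\label{eq:5.3}
\int_Gf(u^{-1}hu)\,(u^{-1})^*\tilde\beta\,du
\end{align}
is exact on $B^g$ for $f(x)=\Tr[xQ]$. Exact forms on $B^g$ form a closed subspace in the $C^\infty$ topology. By the Peter--Weyl theorem, (\ref{eq:5.3}) is then exact on $B^g$ for every continuous $f$.

The functions $u\mapsto f(u^{-1}hu)$ exhaust the continuous functions on $Z(h)\backslash G$. So we can let the measure $f(u^{-1}hu)\,du$ converge weakly to the normalized Haar measure of $Z(h)$. The limit of (\ref{eq:5.3}) restricts to $\beta$ on $B^h$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
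Assume (2). We define additive endomorphisms $\sigma_k$ of $\Omega^{\odd}(B^g,\C)/\im d$. Put $\sigma_1=\mathrm{id}$, and put $\sigma_k=0$ if $g^k\notin\{g\}^\natural$. For each remaining $k$, choose a relation $g^k=ugu^{-1}$ or $g^k=ug^{-1}u^{-1}$. Let $\sigma_k\phi$ be the restriction to $B^g$ of $(u^{-1})^*\phi$ in the first case, and of $(u^{-1})^*\overline\phi$ in the second. For every triple $\ul E$ on $B\times\R$,
\begin{align}
\sigma_k\int_0^1\ch_g(\ul E)=\int_0^1\ch_{g^k}(\ul E)\Big|_{B^g}\pmod{\im d}.
\end{align}
For $g^k\in\{g\}^\natural$, this holds because the Chern character forms are real and invariant. For the other $k$, it holds by (2). Hence $\sigma[x,\phi]=[x,(\sigma_k\phi)_k]$ is a well-defined additive section of (\ref{eq:5.1}), and the maps $\mathrm{pr}\circ\lambda^n\circ\sigma$ satisfy (1).

Assume (1), and let $h=g^k\notin\{g\}^\natural$. Consider the pairs
\begin{align}
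\big(\widetilde{\ch}_g(\ul{E_0},\ul{E_1}),\ \widetilde{\ch}_h(\ul{E_0},\ul{E_1})|_{B^g}\big)\in\big(\Omega^{\odd}(B^g,\C)/\im d\big)^2,
\end{align}
where $\ul{E_0}$ and $\ul{E_1}$ differ only in their connections. They form a group $\cC$, since we can take direct sums and exchange the two connections.

This group is a real vector space. Indeed, by (\ref{eq:5.2}), the pair attached to $\nabla^E$ and $\nabla^E+tA$ is a polynomial $\sum_{j=1}^nt^jw_j$. Evaluate it at $t,2t,\dots,nt$ and use Cramer's rule. We get $Dt^jw_j\in\cC$ for all $t\in\R$, with a fixed integer $D\ne0$. Hence $\R w_j\subset\cC$.

Tensoring with representations shows that $\cC$ is stable under multiplication by $(e(g),e(h))$ for every $e\in R(G)\otimes\R$. Characters separate conjugacy classes, so some $e'\in R(G)\otimes\C$ has $e'(g^{\pm1})=0$ and $e'(h^{\pm1})=1$. The function $e(u)=\frac12\big(e'(u)+\overline{e'(u^{-1})}\big)$ lies in $R(G)\otimes\R$, and $(e(g),e(h))=(0,1)$.

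Now let $(\phi,\phi')\in\cC$ and $t\in\R$. By the above, $(0,t\phi')$ is the pair attached to some $\ul{E_0},\ul{E_1}$. Then $[\ul{E_0},0]=[\ul{E_1},0]$ in $\hK_g(B)$. By (1), the exterior powers of the two triples have equal classes as well. Applying the Newton polynomial and (\ref{eq:2.4}), we obtain
\begin{align}
0=[\Psi^k\ul{E_0},0]-[\Psi^k\ul{E_1},0]=a\Big(t\sum_{l\ge1}k^l(\phi')^{(2l-1)}\Big).
\end{align}
The kernel of $a$ is $\ch_g(K^1_G(B))$, by \cite[Proposition 3.1]{LM20} and its extension to compact Lie groups noted in \cite[\S 5]{LM26a}. This group is countable, since $K_G^1(B)$ is a finitely generated $R(G)$-module \cite{Segal68}. As $t$ is arbitrary, we must have $\phi'=0$. Lemma \ref{lem:CS} now gives (2).
\end{proof}

For the circle and torus actions of \cite{LM20,LM26b}, the criterion takes a simple form.

\begin{cor}
Let $G$ be a torus. Exterior powers extend to a pre-$\lambda$-ring structure on $\hK_g(B)$ if and only if $g=1$ or $B^g$ is finite.
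\end{cor}

\begin{proof}
In both cases, condition (2) of Theorem \ref{thm:C} holds trivially. Suppose that $g\ne1$ and that $B^g$ has a component $F$ of positive dimension. Then $F$ carries an invariant $1$-form which is not exact. This is clear if $G$ acts trivially on $F$. Otherwise, take the dual, for an invariant metric, of a nonzero vector field $X$ generated by the action. If it were exact, averaging would give an invariant primitive $f$, and then $|X|^2=Xf=0$.

Extend this form to $B$ and average it over $G$. Its restriction to $B^{g^k}$ violates (2) for every $k\geq1$ with $g^k\ne g^{\pm1}$. Since $g\neq1$, either $k=2$ or $k=3$ has this property.
\end{proof}

\end{document}
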